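\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Fq{{{\mathbb F}_q}}
\def\pp{{\mathfrak p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Analytic ranks of twists of Drinfeld modules]
{Unbounded analytic ranks in the twist families of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a Drinfeld module over a global function field $K$. Its twists by
characters with values in $\F_q^\ast$ are the analogs of the quadratic twists of an
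elliptic curve. Grishkov and Logachev raised the problem of whether analytic ranks
are bounded in such families, and Niedbala Giraudin recently showed that they are
not for the Carlitz module. We prove that for $q\geq 5$ they are unbounded for
{\em every} Drinfeld module, of any rank and over any coefficient ring $A$, as long
as $K$ is separable over the quotient field of $A$. For all $q$, we obtain the
same conclusion after a fixed extension of the constants. In that form it also
holds for tensor products of Drinfeld modules, with ranks nearly as large as the
degree of the twist allows. The proofs combine Anderson's trace formula with linear
algebra over the subfield $K^q$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
It is an old problem to decide whether the quadratic twists of a fixed elliptic
curve over $\Q$ have bounded rank. Over a rational function field, Ulmer \cite{ul1}
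constructed non-isotrivial elliptic curves of arbitrarily large rank; his curves,
however, are not twists of one another.

The same problem arises for characteristic $p$ valued $L$-functions, where Drinfeld
modules of rank $2$ take the place of elliptic curves. Let $K$ be a finite extension
of $\Fq(\theta)$ and let
$$\phi_t=\theta+g_1\tau+\cdots+g_r\tau^r\,,\qquad g_i\in K\,,\quad g_r\neq 0\,,$$
define a Drinfeld module over $K$. For $P\in K^\ast$, conjugation by a $(q-1)$-st
root of $P$ gives another Drinfeld module $\phi^P$ over $K$, the {\it twist} of
$\phi$ by $P$. It has an $L$-function in a variable $T$, with coefficients in
$\Fq[t]$, whose order of vanishing at $T=1$ is the {\it analytic rank}
$\rho(\phi^P)$. This is the point at which V.\ Lafforgue \cite{la1} studied an
analog of the conjecture of Birch and Swinnerton-Dyer.

In \cite{gl1} (see also \cite{gl2}), A.\ Grishkov and D.\ Logachev asked whether
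analytic ranks are bounded in a family of twists. They stated the problem for the
Carlitz module and its tensor powers, as the simplest test cases, and proposed
extending the study to Drinfeld modules of rank $>1$ and to other curves. They also
observed that the rank would be bounded if the equations expressing high order
vanishing were independent. Very recently, D.\ Niedbala Giraudin \cite{ng1} found
explicit twists of the Carlitz module, and of tensor powers of it, with unbounded
analytic rank. These are motives of rank $1$ over $\Fq(\theta)$, and we claim no
novelty for that case. To our knowledge, no such result was known for a Drinfeld
module of rank $\geq 2$.

In this paper we solve the problem for all Drinfeld modules when $q\geq 5$ and
$K/\Fq(\theta)$ is separable. Put $k=\lfloor (q-1)/2\rfloor$. In Theorem \ref{main1}
we construct elements $P_m\in K^\ast$ of degree $O(q^m)$ with
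$$\rho(\phi^{P_m})\geq k^m/m\,,\qquad\text{and}\qquad
\rho(\phi^{P_m})\geq k^m\quad\text{if $m$ is a power of $p$}\,.$$
Nothing is assumed about the rank, the height or the reduction of $\phi$, nor about
the genus of $K$. Unboundedness for an arbitrary coefficient ring $A$ follows
(Corollary \ref{generalA}). Our second result, Theorem \ref{main2}, holds for all
$q$ and $K$, and also applies to tensor products of Drinfeld modules. It says that,
over a suitable fixed constant field extension of $K$, there are infinitely many
twists of rank at least $(\deg P)^{1-\epsilon}$. The exponent cannot exceed $1$.

The idea of the proof is as follows. By Anderson's trace formula \cite{an2}, the
$L$-function of $\phi^P$ is the characteristic polynomial of an operator built from
$\phi$ and from the map $y\mapsto \psi(Py)$, where $\psi$ is the Cartier operator.
As $P$ varies, this map runs through {\em all} non-zero $q^{-1}$-linear
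endomorphisms of $K$. We may therefore prescribe its values on any $q$ elements
which are independent over $K^q$. We show that at most three prescribed values are
needed to produce an eigenvector with eigenvalue $1$, however large the
coefficients of $\phi$ may be. The remaining values can then be chosen so that the
operator permutes $k^m$ independent vectors, just as cyclic rotation permutes the
words of length $m$ in $k$ letters. Each orbit contributes a zero at $T=1$; a
similar count of Frobenius orbits underlies \cite{ul1}.

The method needs room in the $q$-dimensional space $K$ over $K^q$, and this is the
source of the condition $q\geq 5$. For $q=2$ there are no non-trivial twists
$\phi^P$. For $q=4$ we treat all $\phi$ outside an explicit class. For the remaining
$\phi$, and for $q=3$, we prove unboundedness only after enlarging the constants
(see Question \ref{ques}).

On a first reading it is enough to take $K=\Fq(\theta)$ and to keep in mind Example
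\ref{explicit}, where everything is explicit.

\section{Review of Cartier maps}\label{review}

Let $q$ be a power of the prime $p$ and let $K$ be a global function field
containing $\Fq$; we do not require $\Fq$ to be the full field of constants. For
$P\in K^\ast$ we let $\deg P$ be the degree of the divisor of poles of $P$. Fix a
separating element $u\in K$, that is, $u\notin K^p$. Then $1,u,\ldots,u^{q-1}$ is a
basis of $K$ over $K^q$.

\begin{defn}\label{cartiermap}
A {\it Cartier map} is an additive map $\lambda\colon K\to K$ with
$\lambda(a^qy)=a\lambda(y)$ for all $a,y\in K$. We extend $\lambda$ to $K[t]$ by
applying it to the coefficients.
\end{defn}

The basic example is
\begin{equation}\label{psi}
\psi\Big(\sum_{i=0}^{q-1}a_i^qu^i\Big):=a_0\,.
\end{equation}
When $y\in K$ is identified with the differential $y\,du/u$, the map $\psi$ becomes
the $q^{-1}$-linear Cartier operator. Equation \ref{psi} also defines $\psi$ on
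every finite separable extension of $K$ and on the completions of such an extension,
and these definitions are compatible.

\begin{lemma}\label{allmaps}
{\rm 1.}\ An additive map from a $K^q$-subspace of $K$ to $K$ which satisfies
$\lambda(a^qy)=a\lambda(y)$ extends to a Cartier map. In particular, a Cartier map
may be prescribed arbitrarily on a $K^q$-linearly independent set.\\
{\rm 2.}\ Every Cartier map is of the form $y\mapsto\psi(Py)$ for a unique $P\in K$.
\end{lemma}

\begin{proof}
Sending $\lambda$ to $y\mapsto \lambda(y)^q$ identifies the Cartier maps with the
$K^q$-linear forms on $K$. This gives Part 1. The map sending $P$ to the form
$y\mapsto\psi(Py)^q$ is $K^q$-linear and injective, and both spaces have dimension
$q$. This gives Part 2.
\end{proof}

Let $v_0,\ldots,v_{k-1}\in K$. To a word
$\eta=(\eta_0,\ldots,\eta_{m-1})\in\{0,\ldots,k-1\}^m$ we attach
\begin{equation}\label{word}
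v_\eta:=\prod_{s=0}^{m-1}v_{\eta_s}^{q^s}\,.
\end{equation}

\begin{lemma}\label{words}
If the $v_j$ are linearly independent over $K^q$, then the $k^m$ elements $v_\eta$
are linearly independent over $K^{q^m}$, and hence over $\Fq$.
\end{lemma}

\begin{proof}
Write $\eta=(j,\eta')$, so that $v_\eta=v_jv_{\eta'}^q$. Then
$$\sum_\eta a_\eta^{q^m}v_\eta=\sum_j v_j\Big(\sum_{\eta'}
a_{(j,\eta')}^{q^{m-1}}v_{\eta'}\Big)^q\,.$$
If this vanishes, so does each inner sum. Now use induction on $m$.
\end{proof}

\begin{rem}\label{generic}
We shall twice use the following observation. Consider finitely many elements of
$K$, each given by a polynomial with coefficients in $K$ in a parameter $c\in K^q$.
If they are linearly independent over $K^q$ for $c=0$, then they are so for all but
finitely many $c$. Indeed, some maximal minor of their matrix of coordinates is a
non-zero polynomial in $c$. Note that $K^q$ is infinite.
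\end{rem}

\begin{lemma}\label{inject}
Let $V$ be a finite dimensional $K$-vector space and let $N\subseteq V$ be a
$K^q$-subspace of dimension at most $q$. Then there is a $K$-linear form
$\iota\colon V\to K$ which is injective on $N$.
\end{lemma}

\begin{proof}
Choose $\iota$ so that $s:=\dim_{K^q}\iota(N)$ is maximal, and suppose that
$\iota(y)=0$ for some $0\neq y\in N$. Then $s<q$, so there is a $K$-linear form
$\iota'$ with $\iota'(y)\notin\iota(N)$. Choose $y_1,\ldots,y_s\in N$ whose images
under $\iota$ form a basis of $\iota(N)$. By Remark \ref{generic}, the elements
$$(\iota+c\iota')(y_1),\ \ldots,\ (\iota+c\iota')(y_s),\ \iota'(y)$$
are independent for some $c\neq0$ in $K^q$. The last one equals
$(\iota+c\iota')(c^{-1}y)$, so they all lie in $(\iota+c\iota')(N)$. This
contradicts the maximality of $s$.
\end{proof}

\section{$L$-functions of $\tau$-modules}\label{lfunctions}

\subsection{$\tau$-modules and their twists}\label{taumodules}

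\begin{defn}\label{taumodule}
A {\it $\tau$-module} over $K$ is a finite free $K[t]$-module $M$ together with an
$\Fq[t]$-linear map $\tau\colon M\to M$ such that $\tau(ax)=a^q\tau(x)$ for $a\in K$.
For $P\in K^\ast$, the {\it twist} $M_P$ is the same module with $\tau$ replaced by
$P\tau$.
\end{defn}

Up to isomorphism, $M_P$ depends only on the class of $P$ modulo $(q-1)$-st powers.
For $i\geq0$ we put $[i]:=(q^i-1)/(q-1)$.

\begin{example}\label{drinfeld}
Let $\theta\in K$ be transcendental over $\Fq$ and let
$\phi_t=\theta+\sum_{i=1}^rg_i\tau^i$ define a Drinfeld module of rank $r$ over $K$.
Its motive \cite{an1} is the twisted polynomial ring $M(\phi)=K\{\tau\}$. Here $K$
and $\tau$ act by left multiplication, and $t$ acts by right multiplication by
$\phi_t$. A $K[t]$-basis is $1,\tau,\ldots,\tau^{r-1}$, and
\begin{equation}\label{taur}
\tau^r=g_r^{-1}\Big((t-\theta)\cdot1-\sum_{i=1}^{r-1}g_i\tau^i\Big)\,.
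\end{equation}
One has $M(\phi)_P=M(\phi^P)$, where
$$\phi^P_t:=\gamma\phi_t\gamma^{-1}=\theta+\sum_{i=1}^rg_iP^{-[i]}\tau^i\,,
\qquad\gamma^{q-1}=P\,.$$
For the Carlitz module these are the twists considered in \cite{gl1}.
\end{example}

\subsection{Euler factors}\label{euler}
Fix a basis $e_1,\ldots,e_r$ of $M$. Let $S$ be a finite non-empty set of places of
$K$ and let $B_S$ be the ring of functions regular outside $S$. We always take $S$
so large that the matrix of $\tau$ has entries in $B_S[t]$ and that $du/u$ generates
the differentials of $B_S$.

Let $\pp\notin S$ be a place of degree $d$ over $\Fq$. Reduction gives a free
$\F_\pp[t]$-module $M_\pp$ on which $\tau^d$ acts linearly. We set
$$f_\pp(X):=\det(1-X\tau^d\mid M_\pp)\in\Fq[t][X]\,,\qquad
L_S(M,T):=\prod_{\pp\notin S}f_\pp(T^{\deg\pp})^{-1}\,.$$
For large $S$ this does not depend on the basis, and by Theorem \ref{trace} below it
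is a polynomial in $T$. If $P$ is a unit at $\pp$, then the factor of $M_P$ is
$f_\pp(\chi_P(\pp)X)$. Here $\chi_P(\pp)\in\F_q^\ast$ is the power residue symbol
$P^{[d]}\bmod\pp$.

\begin{defn}\label{rank}
We call $M$ {\it admissible} if, for all but finitely many $\pp$, no root of $f_\pp$
is algebraic over $\Fq$. In this case the {\it analytic rank}
$$\rho(M):=\ord_{T=1}L_S(M,T)$$
is independent of $S$ once $S$ is sufficiently large.
\end{defn}

Twists of an admissible module are admissible. The motive of a Drinfeld module is
admissible. Indeed, at a finite place of good reduction $M_\pp=\F_\pp\{\tau\}$ has
no zero divisors. So $\tau^{dn}-1$ is injective for all $n\geq1$, and no eigenvalue
of $\tau^d$ is a root of unity. We write $\rho(\phi):=\rho(M(\phi))$. These
eigenvalues in fact have absolute value $>1$ at the infinite place of $\Fq(t)$ (the
Riemann hypothesis for Drinfeld modules, \S4.12 of \cite{go1}). Thus tensor products
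of motives of Drinfeld modules are admissible as well.

\begin{rem}\label{conventions}
By what was just said, $\rho(\phi^P)$ is also the order of vanishing of the Euler
product over {\em all} finite places where $\phi^P$ has good reduction. One may also
insert the factors given by inertia invariants at the bad places. Such a factor is
trivial if $\phi$ itself has good reduction there. So this changes the order by at
most $r$ times the sum of the degrees of the bad places of $\phi$, a bound
independent of $P$.
\end{rem}

\subsection{The trace formula}\label{traceformula}
Put $M^\vee:=\Hom_{K[t]}(M,K[t])$, which the dual basis identifies with $K^r[t]$.
For $w\in M^\vee$ and a Cartier map $\lambda$, the map
$x\mapsto\lambda(w(\tau x))$ is again $K[t]$-linear. We thus obtain an
$\Fq[t]$-linear operator
$$\kappa\colon M^\vee\to M^\vee\,,\qquad(\kappa w)(x):=\psi(w(\tau x))\,.$$
The corresponding operator for $M_P$ is
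\begin{equation}\label{kappaP}
(\kappa_Pw)(x)=\lambda(w(\tau x))\,,\qquad\text{where }\lambda(y)=\psi(Py)\,.
\end{equation}

The following result is Anderson's trace formula \cite{an2}, in the form given in
Theorem 8.3.10 of \cite{bp1} (see also Theorem 1.3.4 of \cite{cg1}).

\begin{theorem}\label{trace}
There are finite dimensional $\Fq$-subspaces $W_0\subseteq W_1\subseteq\cdots$ with
union $B_S^r$ such that $\kappa(W_{i+1}[t])\subseteq W_i[t]$ for all $i\geq0$. For
any such filtration,
$$L_S(M,T)=\det(1-T\kappa\mid W_0[t])\,.$$
\end{theorem}

\begin{cor}\label{divides}
{\rm 1.}\ Every element of $M^\vee$ lies in a finitely generated $\kappa$-stable
$\Fq[t]$-submodule.\\
{\rm 2.}\ If $V$ is such a submodule, then $\det(1-T\kappa\mid V)$ divides
$L_S(M,T)$ in $\Fq(t)[T]$ for all large $S$.
\end{cor}

\begin{proof}
Any finite subset of $M^\vee$ lies in $B_S^r[t]$ for large $S$, and so in some
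$W_i[t]$. This module is stable, and $\kappa$ is nilpotent on $W_i[t]/W_0[t]$. Both
parts follow.
\end{proof}

\section{The main theorems}\label{main}

\subsection{Alphabets}\label{alphabets}

\begin{defn}\label{alphabet}
An {\it alphabet of size $k$} for $M$ consists of an element $0\neq w\in M^\vee$,
elements $v_0,\ldots,v_{k-1}\in K$, and Cartier maps
$\lambda_0,\ldots,\lambda_{k-1}$, such that
\begin{equation}\label{reading}
\lambda_i\big(v_j\,w(\tau x)\big)=\delta_{ij}\,w(x)
\qquad\text{for all $i,j$ and all $x\in M$}\,.
\end{equation}
\end{defn}

Both sides of Equation \ref{reading} are $K[t]$-linear in $x$, so it suffices to
check it on a basis. Note that the $v_j$ are linearly independent over $K^q$. Indeed,
if $\sum_j a_j^qv_j=0$, then Equation \ref{reading} gives $a_iw=0$ for each $i$.

\begin{prop}\label{rotate}
Let $M$ be admissible and suppose given an alphabet of size $k$ for $M$. Write
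$\lambda_i(y)=\psi(F_iy)$ with $F_i\in K$, and for $m\geq1$ put
$$P_m:=\sum_{i=0}^{k-1}F_i\,v_i^{q^m}\,.$$
Then $P_m\neq0$, $\deg P_m=O(q^m)$ and $\rho(M_{P_m})\geq k^m/m$. If $m$ is a power
of $p$, then $\rho(M_{P_m})\geq k^m$.
\end{prop}

\begin{proof}
The Cartier map attached to $P_m$ is $\lambda=\sum_iv_i^{q^{m-1}}\lambda_i$. By
Equation \ref{reading},
$$\lambda\big(v_j\,w(\tau x)\big)=v_j^{q^{m-1}}w(x)\,.$$
In particular $P_m\neq0$. The bound on the degree holds because the $F_i$ and $v_i$
do not depend on $m$.

For a word $\eta$ of length $m$ put $w_\eta:=v_\eta w$, with $v_\eta$ as in Equation
\ref{word}. Let $\sigma\eta:=(\eta_1,\ldots,\eta_{m-1},\eta_0)$. All factors of
$v_\eta$ except the first are $q$-th powers. So Equation \ref{kappaP} gives
\begin{align*}
(\kappa_{P_m}w_\eta)(x)
&=\prod_{s=1}^{m-1}v_{\eta_s}^{q^{s-1}}\cdot\lambda\big(v_{\eta_0}w(\tau x)\big)\\
&=\prod_{s=1}^{m-1}v_{\eta_s}^{q^{s-1}}\cdot v_{\eta_0}^{q^{m-1}}\,w(x)
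=w_{\sigma\eta}(x)\,.
\end{align*}

By Lemma \ref{words} the $v_\eta$ are independent over $\Fq$. As $w\neq0$, the
$w_\eta$ are therefore independent over $\Fq[t]$. They span a stable submodule on
which $\kappa_{P_m}$ acts by the permutation $\sigma$. By Corollary \ref{divides},
for large $S$ the polynomial $L_S(M_{P_m},T)$ is divisible by
$$\prod_{O}\big(1-T^{\# O}\big)\,,$$
where $O$ runs over the orbits of $\sigma$. There are at least $k^m/m$ orbits. If $m$
is a power of $p$, then so is each $\#O$, and the product equals $(1-T)^{k^m}$.
\end{proof}

Alphabets arise from fixed vectors which involve only a small part of $K$, in the
following sense.

\begin{lemma}\label{seed}
Let $0\neq w\in M^\vee$ and let $\lambda$ be a Cartier map with
$\lambda(w(\tau x))=w(x)$ for all $x$. Let $N\subseteq K$ be the $K^q$-span of the
coefficients of the polynomials $w(\tau e_1),\ldots,w(\tau e_r)$, and put
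$\nu:=\dim_{K^q}N$. Then $M$ has an alphabet of size $k=\lfloor q/\nu\rfloor$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{inject} to the direct sum of $k$ copies of $N$, inside the direct
sum of $k$ copies of $K$. We obtain $v_0,\ldots,v_{k-1}\in K$ such that
$(y_j)\mapsto\sum_jv_jy_j$ is injective for $y_j\in N$. Set
$\lambda_i(\sum_jv_jy_j):=\lambda(y_i)$, and extend $\lambda_i$ to $K$ by Lemma
\ref{allmaps}.
\end{proof}

\subsection{Drinfeld modules}\label{drinfeldmodules}

\begin{theorem}\label{main1}
Let $K$ be a finite separable extension of $\Fq(\theta)$ and let
$\phi_t=\theta+\sum_{i=1}^rg_i\tau^i$ be a Drinfeld module of rank $r\geq1$ over $K$.
\begin{enumerate}
\item Let $q\geq5$ and put $k:=\lfloor(q-1)/2\rfloor$. There are $P_m\in K^\ast$,
$m\geq1$, of degree $O(q^m)$ such that $\rho(\phi^{P_m})\geq k^m/m$ for all $m$, and
$\rho(\phi^{P_m})\geq k^m$ when $m$ is a power of $p$.
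\item Let $q\geq4$, and suppose that $r=1$ or that $g_{r-1}/g_r\notin K^q$. Then the
same holds with $k:=\lfloor q/2\rfloor$.
\end{enumerate}
In both cases the analytic ranks of the twists of $\phi$ are unbounded.
\end{theorem}

\begin{proof}
In both cases $k\geq2$. By Proposition \ref{rotate}, it suffices to find an alphabet
of size $k$ for $M(\phi)$.

We begin with Part 1. Let $z\in K$, to be chosen below, and put $z_n:=z^{[n]}$. Thus
$z_0=1$ and $z_{n+1}=z\,z_n^q$. Set
$$e:=g_rz\,,\qquad\Phi:=\theta+\sum_{n=1}^rg_nz_n\,.$$
Define $w\in M(\phi)^\vee$ by $w(\tau^n):=g_rz_n$ for $0\leq n<r$. Then $w\neq0$.
Equation \ref{taur} gives
$$w(\tau^r)=t-\theta-\sum_{n=1}^{r-1}g_nz_n=g_rz_r+t-\Phi\,.$$
Consequently,
\begin{equation}\label{three}
w(\tau\cdot\tau^n)=\begin{cases}z_n^q\,e&\text{for }0\leq n<r-1\,,\\
z_n^q\,e+t-\Phi&\text{for }n=r-1\,.\end{cases}
\end{equation}
So, over $K^q$, only the three elements $1$, $\Phi$ and $e$ are involved.

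We claim that $z$ can be chosen so that the $2k+1$ elements
\begin{equation}\label{independent}
1,\ \Phi,\ \ldots,\ \Phi^k,\qquad e,\ e\Phi,\ \ldots,\ e\Phi^{k-1}
\end{equation}
are linearly independent over $K^q$. Take $z=c\,\theta^{k+1}/g_r$ with $c\in K^q$.
Then $e=c\,\theta^{k+1}$, and $\Phi$ is a polynomial in $c$ with constant term
$\theta$. At $c=0$ the elements
$$1,\ \Phi,\ \ldots,\ \Phi^k,\qquad
\theta^{k+1},\ \theta^{k+1}\Phi,\ \ldots,\ \theta^{k+1}\Phi^{k-1}$$
become $1,\theta,\ldots,\theta^{2k}$. These are independent over $K^q$, because
$\theta$ is separating and $2k\leq q-1$. By Remark \ref{generic} they remain
independent for some $c\neq0$, which proves the claim.

Put $v_j:=\Phi^j$ for $0\leq j<k$. By Lemma \ref{allmaps} and the independence of
the elements (\ref{independent}), there are Cartier maps
$\lambda_0,\ldots,\lambda_{k-1}$ with
$$\lambda_i(\Phi^j)=0\quad(0\leq j\leq k)\,,\qquad
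\lambda_i(e\Phi^j)=\delta_{ij}\,g_r\quad(0\leq j<k)\,.$$
For $j<k$, each $\lambda_i$ then kills $v_j(t-\Phi)$. So Equation \ref{three} yields
$$\lambda_i\big(v_j\,w(\tau\cdot\tau^n)\big)=z_n\,\lambda_i(e\Phi^j)
=\delta_{ij}\,w(\tau^n)\qquad(0\leq n<r)\,.$$
This is Equation \ref{reading}, and Part 1 is proved.

For Part 2 we use Lemma \ref{seed} with $\nu=2$. Suppose first that $r\geq2$ and
that $y:=g_{r-1}/g_r\notin K^q$. Let $w(\tau^{r-1}):=1$ and $w(\tau^n):=0$ for
$n<r-1$. Then $w(\tau^r)=-y$, and we choose $\lambda$ with $\lambda(1)=0$ and
$\lambda(y)=-1$. If $r=1$, let $w(1):=g_1$. Then $w(\tau)=t-\theta$, and we choose
$\lambda$ with $\lambda(1)=0$ and $\lambda(\theta)=-g_1$.
\end{proof}

\begin{example}\label{explicit}
Let $q\geq4$ and $r\geq2$, and suppose that $g_{r-1}/g_r\notin K^p$. We may then
take $u=g_{r-1}/g_r$ as our separating element. Note that $\psi(u^n)$ equals
$u^{n/q}$ if $q\mid n$, and is $0$ otherwise. Let $w(\tau^{r-1})=u$ and
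$w(\tau^n)=0$ for $n<r-1$, so that $w(\tau^r)=-u^2$. With $k=\lfloor q/2\rfloor$,
the elements $v_j=u^{2j}$ and $F_i=-u^{q-2-2i}$ define an alphabet. The resulting
twists are
$$P_m=-u^{q-2}\sum_{i=0}^{k-1}u^{2i(q^m-1)}\,.$$
For instance, let $q=5$ and $\phi_t=\theta+\theta\tau+\tau^2$. The twist of $\phi$ by
$-\theta^3(1+\theta^{2(5^m-1)})$ has analytic rank at least $2^m$ whenever $m$ is a
power of $5$.
\end{example}

Now let $A$ be the ring of functions regular away from one closed point on a smooth,
projective, geometrically connected curve over $\Fq$. A Drinfeld $A$-module $\phi$
has twists $\phi^P_a=\gamma\phi_a\gamma^{-1}$ as before. Taking determinants over
$\F_\pp\otimes A$ in Subsection \ref{euler} gives its $L$-function, which lies in
$A[T]$ for large $S$ (Chapter 8 of \cite{bp1}). Its order at $T=1$ is the analytic
rank.

\begin{cor}\label{generalA}
Let $q\geq5$ and let $\phi$ be a Drinfeld $A$-module over a finite separable
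extension $K$ of the quotient field of $A$. Then the analytic ranks of the twists of
$\phi$ are unbounded.
\end{cor}

\begin{proof}
Choose a non-constant $t\in A$ such that the quotient field of $A$ is separable over
$\Fq(t)$, of degree $n$ say. Restriction to $\Fq[t]$ commutes with twisting. By
transitivity of determinants, it replaces each Euler factor, and hence the
$L$-function, by its norm from $A$ to $\Fq[t]$. This multiplies the order at $T=1$ by
$n$. Now apply Theorem \ref{main1}.
\end{proof}

\subsection{Extension of the constants}\label{constants}
We return to an arbitrary $q$ and an arbitrary $\tau$-module $M$. Let $b\geq1$,
$Q:=q^b$ and $K':=K\F_Q$. We let $M^{(b)}$ be the module $M\otimes_KK'$ with the
operator $x\otimes a\mapsto\tau^b(x)\otimes a^Q$. It is a $\tau$-module over $K'$
with $Q$ in place of $q$, so everything above applies to it. Its twists correspond
to the characters of the Galois group of $K'$ with values in $\F_Q^\ast$. Its
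Frobenius eigenvalues are powers of those of $M$, so it is admissible if $M$ is.

For a local field $E$, let $E\langle t\rangle$ be the ring of power series whose
coefficients tend to $0$. We let $\tau$ act on it by raising the coefficients to the
$q$-th power.

\begin{defn}\label{period}
We say that $M$ {\it has a period} if there are a finite separable extension $K_1/K$,
a completion $E$ of $K_1$, and a non-zero
$\xi\in M\otimes_{K[t]}E\langle t\rangle$ with $\tau\xi=\xi$.
\end{defn}

The motive of a Drinfeld module has a period. Indeed, at a place where $\theta$ has a
pole, the lattice of $\phi$ generates a finite separable extension $E$ of the
completion of $K$. Such an $E$ is a completion of some finite separable $K_1/K$.
Anderson's generating functions have coefficients in $E$, and they provide a basis of
$M(\phi)\otimes E\langle t\rangle$ fixed by $\tau$ (\cite{an1}; see \S4.2 of
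\cite{pe1}). Taking $E$ large enough for several Drinfeld modules at once, we see
that tensor products of their motives have a period too.

The next lemma is a form of the familiar trivial zeroes (Chapter 8 of \cite{go1}).

\begin{lemma}\label{trivial}
If $M$ has a period, then there is a non-zero $K[t]$-linear map $w\colon M\to K_1[t]$
with $\psi(w(\tau x))=w(x)$ for all $x\in M$.
\end{lemma}

\begin{proof}
We work with $M_1:=M\otimes_KK_1$ and its operator $\kappa$. For $w\in M_1^\vee$ put
$$\ell(w):=\Tr\Res\big(w(\xi)\,du/u\big)\,.$$
Here the residue is taken coefficient by coefficient at the place defining $E$, and
$\Tr$ is the trace from the residue field to $\Fq$. The coefficients of $w(\xi)$ tend
to $0$, so $\ell$ is an $\Fq[t]$-linear map to $\Fq[t]$. It is non-zero because
$\xi\neq0$, the residue pairing is non-degenerate, and $K_1$ is dense in $E$.

The Cartier operator takes the $q$-th root of the residue, which does not change its
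trace. Since $(\kappa w)(\xi)=\psi(w(\tau\xi))=\psi(w(\xi))$, we get
$\ell\circ\kappa=\ell$. By Corollary \ref{divides} there is a finitely generated
$\kappa$-stable $V\subset M_1^\vee$ with $\ell(V)\neq0$. Then $\kappa-1$ is not
surjective on $V\otimes\Fq(t)$. Hence it has a non-zero kernel in $V$.
\end{proof}

\begin{theorem}\label{main2}
Let $M$ be an admissible $\tau$-module which has a period; for instance, the motive
of a Drinfeld module or a tensor product of such motives. Let $0<\epsilon<1$. For
every sufficiently large $b$ there are $P\in(K\F_{q^b})^\ast$ for which
$\rho(M^{(b)}_P)$ is arbitrarily large and
$$\rho\big(M^{(b)}_P\big)\geq(\deg P)^{1-\epsilon}\,.$$
\end{theorem}

\begin{proof}
Let $w$ be as in Lemma \ref{trivial}; it does not depend on $b$. Iterating its
defining property gives
\begin{equation}\label{iterate}
\psi^b\big(w(\tau^be_j)\big)=w(e_j)\qquad(1\leq j\leq r)\,.
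\end{equation}
Put $K_1':=K_1\F_Q$. Let $N\subseteq K_1'$ be the $(K')^Q$-span of the coefficients
of the polynomials $w(\tau^be_j)$, and let $\nu$ be its dimension. If the matrix of
$\tau$ has degree $h$ in $t$, then that of $\tau^b$ has degree at most $bh$. Hence
$$\nu\leq r(\deg_tw+bh+1)\leq C_1b\,,$$
with $C_1$ independent of $b$. Thus $\nu$ grows only logarithmically in $Q$.

Take $b$ so large that $\nu\leq Q$. By Lemma \ref{inject}, applied to $K'$ and $Q$,
there is a $K'$-linear form $\iota\colon K_1'\to K'$ which is injective on $N$. Let
$w'\in(M^{(b)})^\vee$ be given by $w'(e_j):=\iota(w(e_j))$, where $\iota$ is applied
to the coefficients. By linearity, $w'(\tau^be_j)=\iota(w(\tau^be_j))$. Equation
\ref{iterate} shows that some $w(\tau^be_j)$ is non-zero. As $\iota$ is injective on
$N$, it follows that $w'\neq0$.

Define $\lambda$ on $\iota(N)$ by
$$\lambda(\iota(y)):=\iota(\psi^b(y))\qquad(y\in N)\,.$$
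Then $\lambda(a^Q\iota(y))=a\lambda(\iota(y))$ for $a\in K'$. So, by Lemma
\ref{allmaps}, $\lambda$ extends to a Cartier map of $K'$ relative to $Q$. Applying
$\iota$ to Equation \ref{iterate} gives $\lambda(w'(\tau^be_j))=w'(e_j)$. The
coefficients of the $w'(\tau^be_j)$ span $\iota(N)$, which has dimension $\nu$. By
Lemma \ref{seed}, $M^{(b)}$ has an alphabet of size
$$k=\lfloor Q/\nu\rfloor\geq Q/(2C_1b)\,.$$

For $b$ large we have $k\geq Q^{1-\epsilon/2}$; fix such a $b$. Let $m$ run over the
powers of $p$. Proposition \ref{rotate} gives twists $P_m$ with
$\deg P_m\leq C_2Q^m$ and analytic rank at least $Q^{m(1-\epsilon/2)}$, where $C_2$
is independent of $m$. For $m$ large this rank exceeds $(\deg P_m)^{1-\epsilon}$.
\end{proof}

Theorem \ref{main2} applies to $q\leq4$, but it enlarges the group of twists. In the
original group, an alphabet of size $2$ for the vector $w$ of Example \ref{explicit}
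already requires $q\geq4$. The following case therefore seems to need a different
construction.

\begin{question}\label{ques}
Let $\phi$ be an arbitrary Drinfeld module of rank $2$ over $\F_3(\theta)$. Are the
analytic ranks of its quadratic twists $\phi^P$ unbounded?
\end{question}

\section{Complements}\label{complements}

The large ranks found above are not merely an effect of long Jordan blocks. In the
proof of Proposition \ref{rotate}, the sum of the $w_\eta$ over an orbit is fixed by
$\kappa_{P_m}$. Thus the {\em kernel} of $1-\kappa_{P_m}$ already has rank at least
$k^m/m$ over $\Fq[t]$.

There is also nothing special about the factor $1-T$.

\begin{prop}\label{anyfactor}
Let $\phi$ be as in {\rm Theorem \ref{main1}} and let $f\in\Fq[T]$ have constant term
$1$. Then $f$ divides $L_S(M(\phi^P),T)$ for some $P\in K^\ast$ and all large $S$.
\end{prop}

\begin{proof}
Take an alphabet of size at least $2$. Replacing $(w,v_j,\lambda_i)$ by
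$(v_0w,v_j/v_0,v_0\lambda_i)$, we may assume that $v_0=1$. Then $a:=v_1\notin K^q$ is
transcendental over $\Fq$. Write $f=1-\sum_{i=0}^{n-1}c_iT^{i+1}$, and let $P$
correspond to the Cartier map
$$\lambda_0+\Big(\sum_{i=0}^{n-1}c_ia^{q^i}\Big)\lambda_1\,.$$
This map sends $w(\tau x)$ to $w(x)$, so $P\neq0$. The operator $\kappa_P$ sends
$a^{q^i}w$ to $a^{q^{i-1}}w$ for $i\geq1$, and it sends $aw$ to
$\sum_ic_ia^{q^i}w$. On the span of the independent elements $a^{q^i}w$, $0\leq i<n$,
it is thus a companion matrix with $\det(1-T\kappa_P)=f$. Now apply Corollary
\ref{divides}.
\end{proof}

\begin{rem}\label{upper}
Finally, the exponent in Theorem \ref{main2} cannot be taken greater than $1$: for a
fixed admissible $M$ one has $\rho(M_P)=O(1+\deg P)$. To see this, take for $S$ a
sufficiently large fixed set together with the zeroes and poles of $P$, and view $S$
as a reduced divisor. Let $D$ be the least effective divisor which bounds the poles
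of the matrix of $P\tau$. The Cartier operator takes a pole of order $n$ to one of
order at most $\lceil n/q\rceil$. So in Theorem \ref{trace} we may let $W_i$ consist
of the $r$-tuples of differentials with poles bounded by $D+(i+1)S$. By the
Riemann--Roch theorem, $\dim W_0=O(1+\deg P)$, and this bounds the degree of
$L_S(M_P,T)$.
\end{rem}

\end{document}
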